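\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb C}\newcommand{\NN}{\mathbb N}\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bG}{\mathbf G}\newcommand{\bB}{\mathbf B}\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\epsilon}\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\LC}{LC}\DeclareMathOperator{\Pic}{Pic}

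\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Tian's stabilization problem beyond toric Fanos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tian asked whether the quantized invariants $\alpha_{k,G}$ of a Fano manifold
equal $\alpha_G$ for all large $k$. Jin--Rubinstein proved this for toric Fanos
and groups containing and normalizing the compact torus. We treat all Fano
manifolds and all compact groups with $\alpha_G\le1$, and show that this bound
is automatic if $\dim G>0$ and there is no homogeneous factor. The sets
$\{k:\alpha_{k,G}=\alpha_G\}$ that occur are exactly the non-empty finite
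unions of additive semigroups. Only finitely many occur in each dimension, so
$\alpha_G$ is computed at a level depending on the dimension alone. We also
extend the toric formula to spherical Fanos, and obtain stabilization at every
level for horospherical ones.
\end{abstract}

\tableofcontents

\section{Introduction}

This article asks at which levels $k$ Tian's invariant $\alpha_{k,G}$ takes its
limiting value. In the toric case the question reduces to convex geometry,
because invariant linear systems are spanned by monomials. We are interested in
what remains true for an arbitrary Fano manifold and an arbitrary compact group
$G$, which may be disconnected and non-abelian.

\subsection{Tian's stabilization problem}

Let $X$ be a Fano manifold of dimension $n$ and $G\subset\Aut X$ a compact
subgroup. The invariant $\alpha_G$ measures the uniform exponential
integrability of $G$-invariant K\"ahler potentials in $c_1(X)$, and $X$ is
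K\"ahler--Einstein if $\alpha_G>n/(n+1)$ \cite{Tian87}. Testing only the
potentials given by bases of $H^0(X,-kK_X)$ produces $\alpha_{k,G}$
(Definition \ref{DefAlpha}). The following is \cite[Question 1]{Tian90}, as
formulated in \cite{JR}.

\begin{problem}\label{TianProb}
Let $G$ be a maximal compact subgroup of $\Aut X$. Does the set
$$
S(X,G):=\{k\in\NN\,:\,\alpha_{k,G}=\alpha_G\}
$$
contain all large integers?
\end{problem}

Here $\NN=\{1,2,\ldots\}$. We call $S(X,G)$ the \emph{stabilization set}, for
any compact $G$. Jin--Rubinstein \cite[Theorem 1.4]{JR} gave a formula for
$\alpha_{k,G}$ when $X$ is toric and $G=G(H)=H\ltimes(S^1)^n$, with $H$ a group
of symmetries of the moment polytope. It shows that in this case $\alpha_G\le1$
and $S(X,G)=\NN$.

\subsection{Results}

Our main result determines all stabilization sets in the range $\alpha_G\le1$.
By a \emph{semigroup} we mean a non-empty subset of $\NN$ closed under addition.

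\begin{theorem}\label{MainThm}
{\rm(i)} Let $X$ be a Fano manifold and $G\subset\Aut X$ a compact subgroup with
$\alpha_G\le1$. Then $S(X,G)$ is a non-empty finite union of semigroups.

\noindent{\rm(ii)} Conversely, let $S$ be a non-empty finite union of
semigroups. There is a Fano manifold $X$ such that $\alpha_G<1$ and $S(X,G)=S$
for every compact subgroup $G\subset\Aut X$.
\end{theorem}

Part (ii) applies to the trivial group and to the maximal compact subgroups. So
the answer to Problem \ref{TianProb} can be negative, with any period. The
purpose of the problem, however, was to compute $\alpha_G$ on one
finite-dimensional space. This can be done, at a level independent of both $X$
and $G$.

\begin{theorem}\label{UniformThm}
For each $n$ there is $k_n\in\NN$ such that the following holds for every Fano
manifold $X$ of dimension $n$ and every compact $G\subset\Aut X$ with
$\alpha_G\le1$.

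\noindent{\rm(i)} $\alpha_{k,G}=\alpha_G$ whenever $k_n$ divides $k$.

\noindent{\rm(ii)} For $k\ge k_n$, whether $\alpha_{k,G}=\alpha_G$ depends only
on $\gcd(k,k_n)$. In particular, stabilization holds if and only if
$\alpha_{k_n+1,G}=\alpha_{k_n,G}$, and then it holds from $k_n$ on.

\noindent{\rm(iii)} $\alpha_G$ is rational, and the pair $(\alpha_G,S(X,G))$
belongs to a finite set depending only on $n$.
\end{theorem}

Thus, with no hypothesis at all,
$$
\min\{1,\alpha_G\}=\min\{1,\alpha_{k_n,G}\},
$$
and Tian's criterion is decided at level $k_n$. Our $k_n$ is not effective, and
it must grow at least exponentially with $n$ (Example \ref{GrowthEx}). We do not
describe $S(X,G)$ when $\alpha_G>1$. The next result shows that, apart from
homogeneous factors, that range concerns only finite groups. Write $G^0$ for the
identity component of $G$.

\begin{proposition}\label{BoundProp}
If $\alpha_G>1$, then $X\cong X'\times X''$, where $G^0$ acts transitively on
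$X'$ and trivially on $X''$. In particular, Theorems \ref{MainThm}{\rm(i)} and
\ref{UniformThm} apply whenever $\dim G>0$ and $X$ has no homogeneous factor of
positive dimension.
\end{proposition}

With enough symmetry the whole sequence can be computed. Let $\bG\subset\Aut X$
be the complexification of $G^0$. Suppose $X$ is \emph{spherical}, that is, a
Borel subgroup of $\bG$ has an open orbit. Let $M$ be the weight lattice of $X$,
$N$ its dual, and $\cV\subset N_\RR$ the valuation cone. Let $P\subset M_\RR$ be
the anticanonical polytope, $Q:=-P^\circ$, and $H\subset GL(M)$ the image of
$G/G^0$. These notions are recalled in \S\ref{SphericalSec}. A superscript $H$
denotes fixed points.

\begin{theorem}\label{SphericalThm}
{\rm(i)} If $X$ is spherical and not homogeneous under $\bG$, then for all
$k\in\NN$,
\begin{equation}\label{SphericalEq}
\alpha_{k,G}=\Big[1+\max\big\{\langle u,v\rangle\,:\,u\in P\cap M/k,\
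v\in Q\cap\cV^H\big\}\Big]^{-1}.
\end{equation}
{\rm(ii)} If $X$ is horospherical under the complexification of some connected
compact subgroup of $G$, then $\alpha_{k,G}=\alpha_G$ for all $k\in\NN$. In
particular, this holds for toric $X$ and every compact $G\supset(S^1)^n$, and
Problem \ref{TianProb} has an affirmative answer for all horospherical Fano
manifolds.
\end{theorem}

For toric $X$ and $G=G(H)$ we have $\cV=N_\RR$, and $P$ is a lattice polytope.
Averaging over $H$ turns the maximum in \eqref{SphericalEq} into a maximum over
$P^H\times Q$, which recovers \cite[Theorem 1.4]{JR}. Part (ii) goes further even
for toric $X$, since a maximal compact subgroup need not normalize the torus.
For example, it is $U(2)$ for the blow-up of $\PP^2$ at a point.

The proofs replace orbits of monomials by finite orbits of divisors over $X$
(Lemma \ref{OrbitLem}). Once an orbit has been chosen, the group can be
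forgotten: any section that vanishes to high order along the entire orbit
generates an invariant linear system that does too. We may therefore use the
minimal model program and complements non-equivariantly. They show that a nearly
optimal orbit is optimal, and that all optimal orbits are detected at a common
level (Lemma \ref{GapLem}). For Theorem \ref{UniformThm} the difficulty is that
the groups $G$ do not form a bounded family, even for fixed $X$. We show instead
that they permute the relevant divisors in only finitely many ways.

\bigskip\noindent{\bf Relation to earlier works.}
For trivial $G$, Birkar proved that $S(X,G)\ne\emptyset$ if $\alpha_G\le1$
\cite[Theorem 1.7]{Bir21}. His theorem also gives this for finite $G$, by passing
to the quotient pair. The level obtained there depends on the pair. The technique
of \S\ref{DivisibleSec}, extracting nearly log canonical places and then
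constructing a bounded complement, comes from \cite{Bir19,Bir21}.
Blum--Liu--Xu \cite{BLX} combined complements with invariance of log plurigenera
to prove that $\min\{1,\alpha\}$ is constructible in families. This gives the
finiteness of the set of values in Theorem \ref{UniformThm}(iii) for trivial $G$,
and \S\ref{UniformSec} adapts their method to groups and to individual levels.
For invariant divisors in the study of equivariant thresholds, see \cite{Zhuang}.

Equality along some progression $k_0\NN$ was shown by Song for toric Fanos
\cite{Song} and by Li--Zhu for group compactifications \cite{LZ}. Formulas for
the limit $\alpha_G$ on group compactifications and spherical varieties are due
to Delcroix, Golota and Yin \cite{Del,Gol,Yin}. Proposition \ref{DemaillyProp}
is due to Shi for trivial $G$ \cite{Shi} and to Jin--Rubinstein for $G(H)$
\cite[Proposition 1.3]{JR}. Jin \cite{Jin} found a surface, with a polarization
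other than $-K_X$, whose stabilization set is $2\NN$, and asked for a Fano
example. As in his example, the obstruction in \S\ref{ExamplesSec} is the
integrality of a linear program.

\bigskip\noindent{\bf Organization.}
Section \ref{SetupSec} fixes notation and states the results we use from
birational geometry. Section \ref{DemaillySec} expresses $\alpha_{k,G}$ through
orbits of divisors. Theorem \ref{MainThm}(i) is proved in \S\ref{DivisibleSec}
and Theorem \ref{UniformThm} in \S\ref{UniformSec}. Proposition \ref{BoundProp}
and Theorem \ref{SphericalThm} are proved in \S\ref{ContinuousSec}. The examples
of \S\ref{ExamplesSec} prove Theorem \ref{MainThm}(ii).

\section{Birational set-up}\label{SetupSec}

\subsection{Divisors and thresholds}

Set $R_k:=H^0(X,-kK_X)$ and $R:=\bigoplus_{k\ge0}R_k$. A \emph{divisor over $X$}
is a prime divisor $E$ on a normal birational model of $X$, identified with its
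valuation $\ord_E$. Its log discrepancy is denoted $A(E)$. For an effective
$\RR$-divisor $D$ put $A_D(E):=A(E)-\ord_ED$. The pair $(X,D)$ is $\eps$-lc if
$A_D\ge\eps$ and lc if $A_D\ge0$. In the latter case $E$ is an \emph{lc place} if
$A_D(E)=0$. For a subspace $0\ne V\subset R_k$ with basis $\{s_i\}$, set
$$
\ord_EV:=\min_i\ord_Es_i,\qquad \lct|V|:=\inf_E\frac{A(E)}{\ord_EV}.
$$
This threshold is rational or infinite, and $(\sum|s_i|^2)^{-c}$ is locally
integrable if and only if $c<\lct|V|$. We abbreviate simple normal crossing to
snc.

\subsection{Tools}

A projective variety $Y$ is of \emph{Fano type} if $-(K_Y+\Theta)$ is nef and big
for some klt pair $(Y,\Theta)$. We use the following results, each stated in the
special case needed.

\begin{enumerate}
\item[(F1)] \cite{KMM} Fano manifolds of dimension $n$ form a bounded family. We
fix $\ell=\ell(n)\ge2$ such that $-\ell K_X$ is always very ample.

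\item[(F2)] \cite[Corollaries 1.4.3, 1.3.2]{BCHM} Let $(X,\Theta)$ be klt with
$-(K_X+\Theta)$ ample, and let $\cE$ be a finite set of divisors over $X$ with
$A_\Theta<1$. There is a birational morphism $Y\to X$, with $Y$ $\QQ$-factorial
of Fano type, whose exceptional divisors are the exceptional members of $\cE$.
Such a $Y$ is a Mori dream space. Hence $\Pic(Y)_\QQ=N^1(Y)_\QQ$, the
pseudoeffective cone is generated by finitely many effective divisors, and every
$\RR$-divisor has a terminating minimal model program (MMP) through
$\QQ$-factorial varieties of Fano type.

\item[(F3)] \cite[Theorems 1.1, 1.5]{HMX14} Given $n$ and $\theta\in[0,1]$, there
is $\eps\in(0,\frac12]$ with the following property. Let $(Y,bE+\theta J)$ be a
projective lc pair of dimension at most $n$, with $b\in[1-\eps,1)$ and with $E,J$
reduced divisors without common components. If $E$ is $\QQ$-Cartier, then
$(Y,E+\theta J)$ is lc. If $K_Y+bE+\theta J\equiv0$, then $E=0$.

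\item[(F4)] \cite[Theorem 1.7]{Bir19} Given $n$ and $\theta\in[0,1]\cap\QQ$, there
is $m\in\NN$ with the following property. Let $Y$ be of Fano type and dimension
$n$, and let $(Y,\Theta)$ be lc with coefficients in $\{\theta,1\}$ and
$-(K_Y+\Theta)$ nef. Then there is $\Theta^+\ge\Theta$ with $(Y,\Theta^+)$ lc and
$m(K_Y+\Theta^+)\sim0$.

\item[(F5)] \cite[Theorem 1.8]{Bir21} Given $X$ and $\eps>0$, there is $t>0$ such
that if $0\le D\sim_\QQ-K_X$, $\lambda\in[0,1]$, and $(X,\lambda D)$ is
$\eps$-lc, then $(X,(\lambda+t)D)$ is lc.

\item[(F6)] \cite[Theorem 1.8(1)]{HMX13} Let $\cY\to B$ be a projective morphism
of smooth varieties, and let $(\cY,\Theta)$ be klt and snc over $B$, with
$\Theta$ big over $B$. If $r\Theta$ is integral, then
$h^0(Y_b,r(K_{Y_b}+\Theta_b))$ is independent of $b\in B$.

\item[(F7)] \cite[Theorem 3.35]{Kol} Non-zero ideals on smooth varieties have log
resolutions that are isomorphisms away from the zero locus and commute with
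smooth morphisms. In particular, these resolutions are equivariant.
\end{enumerate}

\section{A Demailly type identity and orbits of divisors}\label{DemaillySec}

\subsection{Analytic and algebraic definitions}

Fix a smooth $G$-invariant Hermitian metric on $-K_X$ and a smooth volume form
$\mu$.

\begin{definition}\label{DefAlpha}
Let $\cH_k^G$ be the set of $G$-invariant functions
$\frac1k\log\sum_i|s_i|^2$, where $\{s_i\}$ is a basis of $R_k$. Set
$$
\alpha_{k,G}:=\sup\Big\{c>0\,:\,\sup_{\vp\in\cH_k^G}
\int_Xe^{-c(\vp-\sup\vp)}d\mu<\infty\Big\},
$$
with $\alpha_{k,G}=\infty$ if $R_k=0$.
\end{definition}

\begin{proposition}\label{DemaillyProp}
If $R_k\ne0$, then $\alpha_{k,G}=k\min_V\lct|V|$, where $V$ ranges over the
non-zero $G$-invariant subspaces of $R_k$.
\end{proposition}

\begin{proof}
Let $\{e_i\}$ be an orthonormal basis for a $G$-invariant inner product on $R_k$.
For a semipositive operator $\Phi\neq0$ set
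$\vp_\Phi:=\frac1k\log\sum|\Phi^{1/2}e_i|^2$. The products $e_i\bar e_j$ are
linearly independent, so $\vp_\Phi$ is invariant exactly when $\Phi$ commutes
with $G$. The semipositive operators of trace one commuting with $G$ form a
compact set, and their images are exactly the subspaces $V$ in the statement. The
definite ones are dense in this set and parametrize $\cH_k^G$ up to additive
constants.

Both $\vp_\Phi\in L^1(X)$ and $\sup\vp_\Phi$ are continuous in $\Phi$, and
$e^{-c\vp_\Phi}$ is integrable if and only if
$c<k\lct|\operatorname{im}\Phi|$. By \cite[Main Theorem 0.2]{DK}, this threshold
is lower semicontinuous in $\Phi$, so it has a minimum $c_0$. By the same
theorem, $\int e^{-c\vp_\Phi}d\mu$ is continuous in $\Phi$ for $c<c_0$, hence
bounded. For $c>c_0$, Fatou's lemma shows that the integral is unbounded on the
definite operators near a minimizer.
\end{proof}

Together with Demailly's theorem \cite[Theorem A.3, (A.1)]{CS}, this gives
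\begin{equation}\label{InfEq}
0<\alpha_G=\inf_k\alpha_{k,G}.
\end{equation}

\subsection{Replacing a linear system by an orbit of divisors}

The group $G$ permutes the divisors over $X$ and preserves $A$. An \emph{orbit of
divisors} will always mean a finite $G$-orbit. For a non-empty finite set $\cE$
of divisors over $X$, put
$$
\tau_k(\cE):=\max_{0\ne s\in R_k}\ \min_{E\in\cE}\frac{\ord_Es}{kA(E)},
$$
and $\tau_k(\cE):=0$ if $R_k=0$. This definition does not involve $G$. By
multiplying sections we see that, for any $c>0$,
\begin{equation}\label{SemigroupEq}
\{k\in\NN\,:\,\tau_k(\cE)\ge c\}\ \text{ is closed under addition.}
\end{equation}

\begin{lemma}\label{OrbitLem}
We have $1/\alpha_{k,G}=\sup_\cE\tau_k(\cE)$, where $\cE$ ranges over the orbits
of divisors and $\sup\emptyset=0$. If $\alpha_{k,G}<\infty$, there is an
effective $\QQ$-divisor $D\sim_\QQ-K_X$ with $\lct D=\alpha_{k,G}$ such that:

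\noindent{\rm(a)} some orbit $\cE$ consists of lc places of $(X,\alpha_{k,G}D)$
and has $\tau_k(\cE)=1/\alpha_{k,G}$;

\noindent{\rm(b)} if $0<\lambda\le\alpha_{k,G}$, $0<\eps\le\frac12$, and
$(X,\lambda D)$ is not $\eps$-lc, then $A_{\lambda D}<\eps$ on some orbit.
\end{lemma}

\begin{proof}
Let $\cE$ be an orbit and $0\neq s\in R_k$. The span $V$ of $G.s$ satisfies
$\ord_EV=\min_{E'\in\cE}\ord_{E'}s$ for $E\in\cE$. So
$\tau_k(\cE)\le1/\alpha_{k,G}$ by Proposition \ref{DemaillyProp}. The reverse
inequality for the supremum follows from (a).

Let $V$ attain the minimum in Proposition \ref{DemaillyProp}. Take an equivariant
log resolution $\pi$ of its base ideal as in (F7), with fixed divisor $F$. Let
$D=\frac1{jk}(D_1+\dots+D_j)$, where the $D_i\in|V|$ are general and
$jk\ge2\alpha_{k,G}$. Then $\pi^*D=\frac1kF+\frac1{jk}\sum M_i$ has snc support,
where the $M_i$ are the moving parts. For $\lambda\le\alpha_{k,G}$, the
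components of the $M_i$ have $A_{\lambda D}\ge\frac12$. Hence, for
$0\le\eps\le\frac12$, the pair $(X,\lambda D)$ is $\eps$-lc if and only if
$$
A_{\lambda D}(E)=A(E)-\tfrac\lambda k\ord_EV\ge\eps
$$
for every component $E$ of $F$. The group $G$ permutes these components and
preserves this expression. One of them computes $\lct|V|$. All the claims follow.
\end{proof}

\section{The case of divisible $k$}\label{DivisibleSec}

\subsection{Nearly log canonical places}

No group appears in the next lemma. It is important that its constants do not
depend on the cardinality of $\cE$.

\begin{lemma}\label{GapLem}
For each real $\lambda\in(0,1]$ there is $\eps=\eps(n,\lambda)\in(0,\frac12]$, and
for rational $\lambda$ there is also $q=q(n,\lambda)\in\NN$, with the following
property. Suppose that $0\le D\sim_\QQ-K_X$, that $(X,\lambda D)$ is lc, and that
$\cE$ is a non-empty finite set of divisors over $X$ on which
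$A_{\lambda D}<\eps$. Then:

\noindent{\rm(a)} $\tau_k(\cE)\ge1/\lambda$ for some $k\in\NN$;

\noindent{\rm(b)} if $\lambda\in\QQ$, there is $0\ne s\in R_q$ such that
$(X,\frac\lambda q\dv s)$ is lc and all members of $\cE$ are lc places of it.
In particular, $\tau_q(\cE)\ge1/\lambda$.
\end{lemma}

\begin{proof}
Let $\theta:=(1-\lambda)/\ell$ and take $\eps$ from (F3). Let
$J\in|-\ell K_X|$ be general. Then $J$ contains no center of a member of $\cE$,
the pair $(X,\lambda D+\theta J)$ is lc, and
$K_X+\lambda D+\theta J\sim_\RR0$.

\medskip\noindent{\it Step 1: a nef model.}
Apply (F2) to $(X,\lambda'D)$, with $\lambda'$ slightly smaller than $\lambda$,
to obtain $\pi:Y\to X$. Put
$$
L:=-\pi^*K_X,\qquad E_Y:=\sum_{E\in\cE}E,\qquad J_Y:=\pi^*J,\qquad
\Theta:=E_Y+\theta J_Y.
$$
Then
\begin{equation}\label{ClassEq}
-(K_Y+\Theta)\sim_\RR\lambda L-\sum_{E\in\cE}A(E)E.
\end{equation}
Write $K_Y+\Gamma=\pi^*(K_X+\lambda D+\theta J)\sim_\RR0$. By hypothesis,
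$\Gamma\ge(1-\eps)E_Y+\theta J_Y$.

Run a $-(K_Y+\Theta)$-MMP $Y\dashrightarrow Y'$, and denote push-forwards by a
prime. The pair $(Y',\Gamma')$ is lc, because $K_Y+\Gamma\sim_\RR0$. Hence
$(Y',(1-\eps)E_Y'+\theta J_Y')$ is lc, and so is $(Y',\Theta')$ by (F3).

Suppose the MMP ends with a Mori fiber space $Y'\to Z$. Then $K_{Y'}+\Theta'$ is
ample over $Z$. On the other hand, $-(K_{Y'}+(1-\eps)E_Y'+\theta J_Y')$ is
$\RR$-linearly equivalent to an effective divisor, so it is nef over $Z$. Thus
$E_Y'$ is ample over $Z$, and $K_{Y'}+bE_Y'+\theta J_Y'\equiv_Z0$ for some
$b\in[1-\eps,1)$. Restricting to a general fiber contradicts (F3). Therefore
$-(K_{Y'}+\Theta')$ is nef. On a common resolution, with maps $p$ to $Y$ and $p'$
to $Y'$, we have
\begin{equation}\label{NegativityEq}
p^*(K_Y+\Theta)\le p'^*(K_{Y'}+\Theta').
\end{equation}

\medskip\noindent{\it Step 2: proof of {\rm(a)}.}
By \eqref{NegativityEq}, the class \eqref{ClassEq} is pseudoeffective. Let
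$t_0\in(0,\lambda]$ be the least number such that $t_0L-\sum A(E)E$ is
pseudoeffective. By (F2), $t_0$ is rational and this divisor is $\QQ$-linearly
equivalent to an effective one. So for sufficiently divisible $k$ there is
$0\ne s\in R_k$ with $\ord_Es\ge kA(E)/t_0$ for all $E\in\cE$.

\medskip\noindent{\it Step 3: proof of {\rm(b)}.}
Let $\lambda=d_1/d_2$ in lowest terms. By (F4) there is $\Theta'^+\ge\Theta'$ with
$(Y',\Theta'^+)$ lc and $m(K_{Y'}+\Theta'^+)\sim0$, where $m=m(n,\lambda)$. Let
$(Y,\Theta^+)$ be the crepant transform of this pair. By \eqref{NegativityEq},
$\Theta^+\ge\Theta$. Put $\Gamma^+:=\pi_*\Theta^+$. Then $m(K_X+\Gamma^+)\sim0$,
the pair $(X,\Gamma^+)$ is lc, and all members of $\cE$ are lc places. The last
two properties persist for the effective divisor $D^+:=\Gamma^+-\theta J$. With
$q:=d_1m\ell$, the divisor
$$
\tfrac q\lambda D^+=d_2\ell\,(m\Gamma^+)-(d_2-d_1)mJ
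$$
is integral and linearly equivalent to $-qK_X$.
\end{proof}

\subsection{The semigroup structure}

\begin{proof}[Proof of Theorem \ref{MainThm}{\rm(i)}]
Let $\lambda:=\alpha_G$ and $\eps:=\eps(n,\lambda)$, and take $t$ from (F5). By
\eqref{InfEq} there is $k$ with $\lambda\le\alpha_{k,G}<\lambda+t$. Let $D$ be as
in Lemma \ref{OrbitLem}. Then $(X,\lambda D)$ is lc, and by (F5) it is not
$\eps$-lc. Lemmas \ref{OrbitLem}(b) and \ref{GapLem}(a) give an orbit $\cE$ and a
level $k'$ with $\tau_{k'}(\cE)\ge1/\lambda$. Hence $\alpha_{k',G}\le\lambda$. So
$k'\in S(X,G)$, and $\lambda$ is rational.

Now let $q:=q(n,\lambda)$, and let $k\in S(X,G)$ be arbitrary. The orbit $\cE$ of
Lemma \ref{OrbitLem}(a) has $\tau_k(\cE)=1/\lambda$, and also
$\tau_q(\cE)\ge1/\lambda$ by Lemma \ref{GapLem}(b). By \eqref{SemigroupEq}, the
semigroup $\langle k,q\rangle$ generated by $k$ and $q$ satisfies
\begin{equation}\label{kqEq}
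\langle k,q\rangle\subset S(X,G)\qquad\text{for every }k\in S(X,G).
\end{equation}
Choose the least element of $S(X,G)$ in each residue class modulo $q$ that meets
$S(X,G)$. The corresponding semigroups \eqref{kqEq} cover $S(X,G)$.
\end{proof}

\section{Uniformity in the manifold and the group}\label{UniformSec}

Set $\bar\alpha_{k,G}:=\alpha_{k,G}$ if $\alpha_{k,G}\le1$, and
$\bar\alpha_{k,G}:=\infty$ otherwise. Theorem \ref{UniformThm} will follow from a
finiteness statement for entire sequences.

\begin{theorem}\label{FiniteThm}
As $X$ ranges over the Fano manifolds of dimension $n$ and $G$ over the compact
subgroups of $\Aut X$, only finitely many sequences
$(\bar\alpha_{k,G})_{k\in\NN}$ occur.
\end{theorem}

\subsection{Orbits of lc places in families}

In this subsection $q:=q(n,1)$. Call $V\subset R_q$ \emph{critical} if
$q\lct|V|=1$, and let
$$
\LC(V):=\{E\,:\,\ord_EV=qA(E)\}.
$$
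If $V$ is also $G$-invariant, let $\tau_k(V,G)$ be the supremum of $\tau_k(\cE)$
over the orbits $\cE\subset\LC(V)$.

\begin{lemma}\label{FamilyLem}
In dimension $n$, the triples $(X,G,V)$ with $V$ critical and $G$-invariant give
only finitely many sequences $(\tau_k(V,G))_{k\in\NN}$.
\end{lemma}

\begin{proof}
By (F1) and Kodaira vanishing, the pairs $(X,V)$ with $0\neq V\subset R_q$ occur
as the fibers $(X_b,V_b)$ of finitely many families. Each consists of a smooth
Fano family $f:\cX\to B$ and a subbundle $\cW\subset f_*\cO(-qK_{\cX/B})$. By
Noetherian induction it suffices to prove finiteness over a dense open subset of
an irreducible $B$. We may therefore assume $B$ smooth and affine, shrink it, and
replace it by finite \'etale covers.

\medskip\noindent{\it Step 1: a resolution to which all the groups lift.}
Let $\cA\to B$ be the group scheme of automorphisms of the pairs $(X_b,V_b)$. It
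is of finite type, since it preserves the anticanonical polarization. After
shrinking $B$ it is flat, hence smooth, as we are in characteristic zero. Let
$\pi:\cY\to\cX$ be the resolution (F7) of the base ideal of $\cW$, with fixed
divisor $\cF$. The action and the projection $\cA\times_B\cX\to\cX$ are smooth,
and they pull the base ideal back to the same ideal. By (F7), the action lifts to
$\cY$.

Let $s$ be a general section of $\cW$ and put $D:=\frac1q\dv s$. Then
$q\pi^*D=\cF+\cM$ has snc support, where $\cM$ is the moving part. After
shrinking $B$ and passing to a finite \'etale cover, each $\pi_b$ is birational,
this support is snc over $B$, and all its strata have non-empty irreducible
fibers. The threshold $\lct|V_b|$ is now constant, so we may assume that every
$V_b$ is critical.

\medskip\noindent{\it Step 2: there are finitely many orbit decompositions.}
Let $\cF^1$ be the sum of the components with coefficient one in
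$\frac1q\cF-K_{\cY/\cX}$. The members of $\LC(V_b)$ are the monomial divisors of
the snc pair $(Y_b,\cF^1_b)$. Each is specified by a stratum together with
coprime positive integer weights on the components containing it. Thus all the
sets $\LC(V_b)$ are identified with a single set $\Xi$. A group $G$ preserving
$(X_b,V_b)$ acts on $(Y_b,\cF^1_b)$ by Step 1. Its action on $\Xi$ is determined
by the way it permutes the finitely many strata. So only finitely many partitions
of $\Xi$ into orbits arise as $b$ and $G$ vary.

\medskip\noindent{\it Step 3: deformation invariance.}
It remains to show that $\tau_k(\cE_b)$ is independent of $b$, for each $k$ and
each finite $\cE\subset\Xi$. For this it is enough to show that, for any integers
$a_E\ge0$, the dimension of
\begin{equation}\label{SpaceEq}
\{\sigma\in H^0(X_b,-kK_{X_b})\,:\,\ord_{E_b}\sigma\ge a_E\ \text{ for all }E\in\cE\}
\end{equation}
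is locally constant in $b$.

After further blow-ups of strata, the members of $\cE$ are divisors on $\cY$. The
coefficients of $\pi^*D-K_{\cY/\cX}$ are at most one, and equal one along $\cE$.
Put $L:=-\pi^*K_{\cX/B}$ and fix $b_0\in B$. Choose $c\in q\NN$ such that
$(k+c)L$ is base point free, and let $J\in|(k+c)L|$ be general. Over a
neighborhood of $b_0$, adding $J$ preserves the relative snc condition. For
$r\in q\NN$, set
$$
\Gamma:=\Big(1-\frac cr\Big)\pi^*D-K_{\cY/\cX}
+\frac1r\Big(J-\sum_{E\in\cE}a_EE\Big)=\Gamma_+-\Gamma_-,
$$
where $\Gamma_\pm$ are effective without common components. Then $r\Gamma$ is
integral. For large $r$, the divisor $\Gamma_+$ is big over $B$ with coefficients
less than one, while $\Gamma_-$ is $\pi$-exceptional and contains no member of
$\cE$. Moreover,
$$
r(K_{\cY/B}+\Gamma_+)\sim kL-\sum_{E\in\cE}a_EE+r\Gamma_-.
$$
On $Y_b$, the sections of the right-hand side form the space \eqref{SpaceEq}. By
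(F6), its dimension is constant near $b_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FiniteThm}]
Let $\beta_k$ be the maximum of $\tau_k(V,G)$ over the critical $G$-invariant
$V$, or $0$ if there are none. By Lemma \ref{FamilyLem}, $(\beta_k)$ is the
termwise maximum of a subset of a fixed finite set of sequences. So there are
finitely many possibilities for it. By Lemma \ref{OrbitLem},
$\beta_k\le1/\alpha_{k,G}$. We claim that equality holds when $\alpha_{k,G}\le1$.
It follows that $\beta_k$ determines $\bar\alpha_{k,G}$, which proves the theorem.

Take $D$ and $\cE$ from Lemma \ref{OrbitLem}(a), and a general $J\in|-\ell K_X|$.
The $\QQ$-divisor $\alpha_{k,G}D+\frac1\ell(1-\alpha_{k,G})J\sim_\QQ-K_X$ defines
an lc pair having all members of $\cE$ as lc places. Lemma \ref{GapLem}(b), with
$\lambda=1$, gives $s\in R_q$ such that $\frac1q\dv s$ has the same properties.
The span $V$ of $G.s$ has $\lct|V|\ge1/q$, and $\ord_EV=qA(E)$ for $E\in\cE$. So
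$V$ is critical and $\cE\subset\LC(V)$. Hence
$\beta_k\ge\tau_k(\cE)=1/\alpha_{k,G}$.
\end{proof}

\subsection{A level depending only on the dimension}

\begin{proof}[Proof of Theorem \ref{UniformThm}]
If $\alpha_G\le1$, then $\alpha_G=\min_k\bar\alpha_{k,G}\in\QQ$ by
\S\ref{DivisibleSec}, and $S(X,G)$ is the set where this minimum is attained. So
(iii) follows from Theorem \ref{FiniteThm}.

For each of the finitely many stabilization sets $S$, choose $q_S$ as in
\eqref{kqEq}. Let $k_n$ be a common multiple of the $q_S$ that exceeds the least
element of every non-empty set $S\cap(j+q_S\ZZ)$. Then (i) holds. An integer
$k\ge k_n$ lies in $S$ exactly when its residue lies in the image of $S$ in
$\ZZ/q_S\ZZ$. By \eqref{kqEq}, that image is a union of subgroups. Membership
therefore depends only on $\gcd(k,q_S)$, which is determined by $\gcd(k,k_n)$. If
$k_n+1\in S$, the image is all of $\ZZ/q_S\ZZ$. Conversely, if $S$ is cofinite,
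the image is everything, so $k_n+1\in S$. This proves (ii).
\end{proof}

\section{Continuous symmetry}\label{ContinuousSec}

Let $\bG$ be the Zariski closure of $G^0$ in the linear algebraic group $\Aut X$.
It is connected and reductive. Fix a Borel subgroup $\bB=\bT\bU$, with maximal
torus $\bT$ and unipotent radical $\bU$. Every coset of $\bG$ in $G\bG$ contains
an element normalizing $\bB$ and $\bT$. These elements define an action of
$G/G^0$ on weights.

The algebra $R^{\bU}$ is a finitely generated domain. So the points $\chi/k$,
where $k\in\NN$ and $\chi$ is the weight of a $\bB$-eigenvector in $R_k$, are the
rational points of a rational convex polytope $\Delta$. Let $C$ be the relatively
open face of the dominant chamber containing the relative interior of $\Delta$.
Let $\bP\supset\bB$ be the corresponding parabolic subgroup, $\bP_u$ its
unipotent radical, and $\kappa\in C$ the sum of the roots of $\bP_u$. The group
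$G/G^0$ preserves $\Delta$, hence also $C$ and $\kappa$.

\subsection{The bound $\alpha_G\le1$}

We use the local structure theorem \cite{BLV}, \cite[\S4.2]{Tim}. Let $s\in R_k$
be a $\bB$-eigenvector of weight $k\nu$ with $\nu\in C$. The theorem states that
the affine variety $X_s=\{s\ne0\}$ has a closed $\bT$-stable subvariety $Z$ for
which the action map
\begin{equation}\label{LSTEq}
\bP_u\times Z\longrightarrow X_s
\end{equation}
is an isomorphism. As $\Delta\subset\overline C$, we have $R^{\bP_u}=R^\bU$. The
weights of $\CC[Z]=\CC[X_s]^{\bP_u}$ therefore generate the cone
$\RR_{\ge0}(\Delta-\nu)$.

\begin{lemma}\label{KappaLem}
$\kappa\in\Delta$.
\end{lemma}

\begin{proof}
Suppose not. Join a rational point of $\Delta\cap C$ to $\kappa$, and let $\nu$
be the last point of this segment in $\Delta$. It is a rational point of $C$, and
$\kappa-\nu\notin\RR_{\ge0}(\Delta-\nu)$. So some one-parameter subgroup $\eta$ of
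$\bT$ is non-negative on $\Delta-\nu$ and has
$\langle\kappa,\eta\rangle<\langle\nu,\eta\rangle$. Take $s$ and $Z$ as in
\eqref{LSTEq}. Then $\eta$ grades $\CC[Z]$ non-negatively. Hence it fixes a point
$z\in Z$, and its weights on $T_zZ$ are non-positive. Since $s(z)\ne0$, the weight
of $\eta$ on $\det T_zX$ is $\langle\nu,\eta\rangle$. But
$T_zX=\operatorname{Lie}\bP_u\oplus T_zZ$, so this weight is at most
$\langle\kappa,\eta\rangle$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{BoundProp}]
{\it Case 1: $\Delta=\{\kappa\}$.}
Then $R_k\cong V_{k\kappa}\otimes R_k^\bU$, where $V_{k\kappa}$ is the irreducible
module of highest weight $k\kappa$. Multiplication on the first factor is the
Cartan product. Thus $R$ is the Segre product of $\bigoplus_kV_{k\kappa}$ and
$R^\bU$. So $X$ is equivariantly the product of a flag manifold of $\bG$ and
$\operatorname{Proj}R^\bU$, with $\bG$ acting trivially on the latter.

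\medskip\noindent{\it Case 2: $\Delta\ne\{\kappa\}$.}
We show that $\alpha_G\le1$. By Lemma \ref{KappaLem} there is a $\bB$-eigenvector
$s\in R_k$ of weight $k\kappa$, for some $k$. Let $V\subset R_k$ be the isotypic
component containing $s$, with basis $\{\sigma_i\}$. It is $G$-invariant, because
$G/G^0$ fixes $\kappa$. Regard $|s|^{-2/k}$ as a volume form on $X_s$. It suffices
to show that
\begin{equation}\label{DivergeEq}
\int_{X_s}\Big(\sum_i|\sigma_i/s|^2\Big)^{-1/k}|s|^{-2/k}=\infty,
\end{equation}
since then $\alpha_G\le k\lct|V|\le1$.

The form $|s|^{-2/k}$ is $\bP_u$-invariant. Under \eqref{LSTEq} it is therefore
the product of a Haar measure on $\bP_u$ and a smooth volume form $\mu_Z$ on $Z$.
Push-forward by $t\in\bT$ multiplies both $|s|^{-2/k}$ and the Haar measure by
$|\kappa(t)|^{-2}$. So $\mu_Z$ is $\bT$-invariant.

Since $\Delta\ne\{\kappa\}$, some dominant one-parameter subgroup $\eta$ acts with
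non-zero weight on some $0\neq\phi\in\CC[Z]$. Choose compact sets
$\Omega_1\subset\bP_u$ and $\Omega_2\subset\{1<|\phi|<2\}$ with non-empty
interiors. The sets $\Omega_1\times\eta(2^{-j})\Omega_2$, $j\in\NN$, are disjoint
and have the same positive volume. For $\sigma\in V$ and $u\in\Omega_1$,
decompose $u^{-1}.\sigma=\sum_\chi\sigma_\chi$ into weight vectors. Then
$$
\frac\sigma s\big(u\,\eta(t)z\big)
=\sum_\chi t^{\langle k\kappa-\chi,\eta\rangle}\,\frac{\sigma_\chi}s(z).
$$
All exponents are non-negative, as $\eta$ is dominant. So the functions
$\sigma_i/s$ are bounded on the union of these sets, and \eqref{DivergeEq}
follows.
\end{proof}

\subsection{Spherical Fanos}\label{SphericalSec}

Assume that $\bB$ has an open orbit. Let $M$ be the lattice of weights $u$ of
$\bB$-eigenfunctions $f_u\in\CC(X)$. Each $f_u$ is unique up to a scalar. Let $N$
be the dual lattice, and let $H$ be the image of $G/G^0$ in $GL(M)$. Put
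$$
P:=\Delta-\kappa,\qquad
Q:=\{v\in N_\RR\,:\,\langle u,v\rangle\ge-1\text{ for all }u\in P\}.
$$
We use three standard facts.

\begin{enumerate}
\item[(S1)] \cite[\S\S19--21]{Tim} The map $v\mapsto(u\mapsto v(f_u))$ identifies
the positive rational multiples of the $\bG$-invariant divisorial valuations with
the non-zero rational points of a rational convex polyhedral cone
$\cV\subset N_\RR$.

\item[(S2)] \cite[Proposition 4.1]{Bri}, \cite{GH} The open $\bG$-orbit has an
anticanonical $\bB$-eigensection $s_0$ of weight $\kappa$ that vanishes to order
exactly one along every $\bG$-stable prime divisor of every equivariant
embedding. Consequently $s_0\in R_1$, and $\ord_Es_0=A(E)$ for every
$\bG$-invariant divisor $E$ over $X$.

\item[(S3)] \cite[\S3]{Pas} Suppose $X$ is \emph{horospherical}, that is, $\bG$
has an open orbit whose stabilizer contains a maximal unipotent subgroup. Then
$X$ is spherical and the vertices of $P$ lie in $M$.
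\end{enumerate}

\begin{proof}[Proof of Theorem \ref{SphericalThm}]
(i) The group $G^0$ has no proper subgroup of finite index, so it fixes each
member $E$ of an orbit of divisors. The subspaces $\{\ord_E\ge j\}\subset R_k$ are
then $G^0$-invariant, hence $\bG$-invariant. They determine $E$, so $E$ is
$\bG$-invariant. Thus orbits of divisors are $H$-orbits in $\cV$. At least one
exists, because $X$ is not homogeneous. Extend $A$ homogeneously to the rational
points of $\cV$.

Up to scalars, the $\bB$-eigenvectors in $R_k$ are the sections $s_0^kf_{ku}$ with
$u\in P\cap M/k$. Indeed, a rational section is regular if one of its powers is.
By (S2), for rational $v\in\cV$,
$$
v(s_0^kf_{ku})=k\big(A(v)+\langle u,v\rangle\big).
$$
For large $k$ the submodule $\{v>0\}\subset R_k$ is proper, so it misses some
eigenvector. Hence $A(v)=\max_{u\in P}\langle-u,v\rangle$, and $Q\cap\cV$ is the
rational polytope on which $A\le1$. Every non-zero submodule contains an
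eigenvector, so for any finite set $\cE$ of $\bG$-invariant divisors,
\begin{equation}\label{TauSphericalEq}
\tau_k(\cE)=1+\max_{u\in P\cap M/k}\ \min_{v\in\cE}\frac{\langle u,v\rangle}{A(v)}.
\end{equation}

Let $\gamma\ge0$ be the maximum in \eqref{SphericalEq}. For an orbit $\cE$, the
average of the points $v/A(v)$, $v\in\cE$, lies in $Q\cap\cV^H$ by convexity.
Bounding the minimum in \eqref{TauSphericalEq} by the average gives
$\tau_k(\cE)\le1+\gamma$. Taking $u=0$ gives $\tau_k(\cE)\ge1$. If $\gamma>0$, it
is attained at a rational point $v\in\cV^H$ with $A(v)=1$. This point is a
multiple of a $G$-invariant divisor $E$, and $\tau_k(\{E\})=1+\gamma$. By Lemma
\ref{OrbitLem} we obtain \eqref{SphericalEq}, and also
\begin{equation}\label{InvariantEq}
1/\alpha_{k,G}=\max\Big\{1,\ \sup_{E\ G\text{-invariant}}\tau_k(\{E\})\Big\}.
\end{equation}

(ii) Let $K\subset G$ be the given subgroup. Then $X$ is spherical under $K_\CC$,
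hence under $\bG$. If $\bG$ is transitive, all invariant linear systems are base
point free, and $\alpha_{k,G}=\alpha_G=\infty$. Otherwise \eqref{InvariantEq}
holds. A $G$-invariant divisor $E$ is $K_\CC$-invariant, so $\tau_k(\{E\})$ may be
computed from \eqref{TauSphericalEq} with the lattice and polytope of $K_\CC$. By
(S3), the maximum of a linear function on that polytope is attained at a lattice
point. So \eqref{InvariantEq} is independent of $k$, and \eqref{InfEq} gives the
claim. Finally, every maximal compact subgroup of $\Aut X$ contains a conjugate
of $K$.
\end{proof}

\section{Examples}\label{ExamplesSec}

We first attach a Fano manifold to one semigroup, and then take products.

\subsection{The manifold attached to a semigroup}

Every semigroup $\Sigma\subset\NN$ is finitely generated. Choose generators
$g_1,\dots,g_p$, allowing repetitions, and set
$$
g:=\sum_{i=1}^pg_i,\qquad c_0:=g-1,\qquad c_i:=2g_i\quad(1\le i\le p).
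$$
Fix an integer $a\ge4g$. Let $W:=\PP^a\times\PP^a$, with coordinates
$x_0,\dots,x_a$ and $y_0,\dots,y_a$. Put $f:=\sum x_iy_i$ and
$\Lambda:=\cO(1,-1)$.

Let $Y\to W$ be the fiber product of a split $\PP^3$-bundle, with fiber
coordinates $u_0,u_0',w_0,w_0'$, and $p$ split $\PP^1$-bundles, with fiber
coordinates $u_i,w_i$. The twists are chosen so that $u_0/u_0'$ and $w_0/w_0'$
are rational functions, and $u_i/w_i$ is a rational section of $\Lambda^{c_i}$ for
$0\le i\le p$. Blow up $\{u_0=u_0'=f=0\}$. Then blow up the intersection of the
exceptional divisor with the strict transform of $\{f=0\}$. Call the resulting
manifold $X_\Sigma$. Let $I$, $F$, $E$ be its prime divisors coming from
$\{f=0\}$, the first blow-up, and the second blow-up. Then
$$
K_{X_\Sigma/Y}=2F+3E,\qquad \dv f=I+F+2E,
$$
and $u_0,u_0'$ vanish to order one along $F$ and $E$.

The product of all fiber coordinates is a section of $-K_{Y/W}$. So the
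eigensections of $-kK_Y$ for the torus acting along the fibers are
\begin{equation}\label{SectionEq}
\sigma f^eh,\qquad e\ge0,\quad f\nmid h.
\end{equation}
Here $\sigma$ is a monomial in the fiber coordinates, of degrees $2k+j_0$ in
$(u_0,u_0')$, $2k-j_0$ in $(w_0,w_0')$, $k+j_i$ in $u_i$, and $k-j_i$ in $w_i$.
The integers $j=(j_0,\dots,j_p)$ satisfy $|j_0|\le2k$ and $|j_i|\le k$. The
polynomial $f^eh$ has bidegree $\big(k(a+1)-t,\,k(a+1)+t\big)$, where
\begin{equation}\label{tEq}
t=t(j):=\sum_{i=0}^pc_ij_i,\qquad |t|\le(4g-2)k.
\end{equation}
As a rational section of $-kK_{X_\Sigma}$, \eqref{SectionEq} has orders
\begin{equation}\label{OrdersEq}
\ord_I=e,\qquad\ord_F=j_0+e,\qquad\ord_E=j_0+2e-k.
\end{equation}
It is regular exactly when these are non-negative.

\begin{lemma}
$X_\Sigma$ is Fano.
\end{lemma}

\begin{proof}
Locally over $W$, the manifold $X_\Sigma$ is the pull-back under $f$ of a smooth
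toric variety over $\CC$, obtained from $\PP^3\times(\PP^1)^p\times\CC$ by the
same two blow-ups. Ignore the factor $(\PP^1)^p$ for a moment. Up to the
exchanges $u_0\leftrightarrow u_0'$ and $w_0\leftrightarrow w_0'$, the maximal
cones of the fan are the following.
$$
\begin{array}{c|c|c|c|c}
\text{cone}&u_0',w_0,w_0',I&u_0',w_0',I,E&u_0',w_0',F,E&u_0,u_0',w_0',F\\\hline
\text{monomial}&u_0^4&u_0^3w_0&u_0w_0^3f&w_0^4f^2
\end{array}
$$
By \eqref{OrdersEq} with $k=1$, each monomial is regular and vanishes on precisely
the toric divisors outside its cone. Multiplying by $u_i^2$ or $w_i^2$ for each
$i\ge1$ gives the same statement with the factor $(\PP^1)^p$ included. Hence
$-K_{X_\Sigma}$ is ample over $W$, and is generated over $W$ by these monomials.

They have $e\le2$ and $|t|\le4g-2$, so each can be multiplied by any polynomial
of the non-negative bidegree $(4g-e-t,4g-e+t)$. It follows that
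$-K_{X_\Sigma}-(a+1-4g)\cO(1,1)$ is base point free. Since $a+1>4g$, the divisor
$-K_{X_\Sigma}$ is base point free and positive on every curve. It is therefore
ample.
\end{proof}

Let $\Gamma$ be the reduced divisor on $X_\Sigma$ made of $I$, $F$, $E$, and the
strict transforms of $\{x_0=0\}$, $\{y_a=0\}$ and the fiber coordinate divisors.

\begin{lemma}\label{ValuesLem}
The pair $(X_\Sigma,\Gamma)$ is lc. Every component of $\Gamma$ other than $E$ has
$\tau_k\le2a-1$. Moreover $2a+1\le\tau_k(\{E\})\le2a+3$, and the upper bound is
attained if and only if $k\in\Sigma$.
\end{lemma}

\begin{proof}
The diagonal torus of $W$ degenerates $x_0y_af$ to $x_0y_ax_1y_1$, which defines a
reduced snc divisor. By semicontinuity, $(W,\{x_0y_af=0\})$ is lc. Pulling back to
$Y$ and adding the fiber coordinate divisors gives an lc pair. The two blow-ups
are crepant for it and produce $(X_\Sigma,\Gamma)$.

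The largest order along a component of $\Gamma$ is attained by a section
\eqref{SectionEq}. By \eqref{tEq} and \eqref{OrdersEq}, $\tau_k$ is at most $4$
for the fiber coordinate divisors, $a+1$ for $I$, $a+3$ for $F$, and $a+4g-1$ for
$\{x_0=0\}$ and $\{y_a=0\}$. All these are at most $2a-1$.

For given $j$, the largest possible $e$ is $k(a+1)-|t|$. This is at least $3k$, so
it gives a regular section. Therefore
\begin{equation}\label{TauEEq}
k\tau_k(\{E\})=k(2a+1)+\max_j\big(j_0-2|t(j)|\big).
\end{equation}
The maximum lies between $0$ and $2k$. It equals $2k$ exactly when $t(j)=0$ for
some $j$ with $j_0=2k$. For such $j$,
$$
t(j)=2\Big(\sum_{i=1}^pg_i(j_i+k)-k\Big),\qquad 0\le j_i+k\le2k.
$$
This vanishes for some $j_1,\dots,j_p$ if and only if $k\in\Sigma$.
\end{proof}

\subsection{Realizing all stabilization sets}

\begin{proof}[Proof of Theorem \ref{MainThm}{\rm(ii)}]
Write $S=\Sigma_1\cup\dots\cup\Sigma_r$ with distinct semigroups $\Sigma_\nu$. Let
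$X:=\prod_\nu X_{\Sigma_\nu}$, using the same large $a$ in all factors. Let
$\Gamma$ now be the sum of the pull-backs of the boundaries, so that $(X,\Gamma)$
is lc. Let $E_\nu$ be the pull-back of $E\subset X_{\Sigma_\nu}$. By the K\"unneth
formula, pulling a divisor back to $X$ does not change $\tau_k$.

The group $SL(a+1,\CC)$ acts on $W$ by the standard and dual representations,
preserving $f$. Its Borel subgroup with eigenvectors $x_0$ and $y_a$ given by
triangular matrices is transitive on $\{x_0y_af\ne0\}$. Together with the tori
acting along the fibers, this gives a connected solvable group $\bB$ acting on
$X$, transitively on $X\setminus\Gamma$.

The divisors in $|-kK_X|$ with the smallest threshold form a Zariski closed set
\cite[Theorem 3.1]{DK}. By Borel's fixed point theorem, one of them is
$\bB$-stable, hence supported in $\Gamma$. Since $(X,\Gamma)$ is lc, its threshold
is the reciprocal of its largest coefficient. Lemmas \ref{OrbitLem} and
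\ref{ValuesLem} now give
\begin{equation}\label{TrivialGroupEq}
1/\alpha_{k,\{1\}}=\max_\nu\tau_k(\{E_\nu\}).
\end{equation}

We claim that each $E_\nu$ is invariant under every $\gamma\in\Aut X$. Being
exceptional for a birational morphism, $E_\nu$ is the only member of its linear
system. The same is then true of $\gamma E_\nu$. As $\bB$ acts trivially on
$\Pic X$, the divisor $\gamma E_\nu$ is $\bB$-stable, so it is a component of
$\Gamma$. It has the same sequence $(\tau_k)$ as $E_\nu$. Since the $\Sigma_\nu$
are distinct, Lemma \ref{ValuesLem} forces $\gamma E_\nu=E_\nu$.

Thus, for any compact $G$,
$$
\max_\nu\tau_k(\{E_\nu\})\le1/\alpha_{k,G}\le1/\alpha_{k,\{1\}},
$$
and equality holds by \eqref{TrivialGroupEq}. By Lemma \ref{ValuesLem} and
\eqref{InfEq}, $\alpha_G=1/(2a+3)$ and $S(X,G)=S$.
\end{proof}

\begin{example}
Let $\Sigma=2\NN$, $p=1$ and $a=8$, so that $\dim X_\Sigma=20$ and $t=j_0+4j_1$.
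The maximum in \eqref{TauEEq} is $2k$ for even $k$ and $2k-2$ for odd $k$. For
every compact $G$,
$$
\alpha_{k,G}=\frac1{19}\quad(k\text{ even}),\qquad
\alpha_{k,G}=\frac k{19k-2}\quad(k\text{ odd}).
$$
\end{example}

\begin{example}
For $S=\{k\ge d\}$, stabilization holds but begins only at the prescribed level
$d$. For $S=2\NN\cup3\NN$, the invariant $\alpha_G$ is attained at the coprime
levels $2$ and $3$, and yet at no level prime to $6$.
\end{example}

\begin{example}\label{GrowthEx}
Let $\Sigma=d\NN$. Taking the generator $d$ once gives examples of dimension
$2a+4$ for all $a\ge4d$. Taking it twice gives dimension $2a+5$ for all $a\ge8d$.
So any $k_n$ as in Theorem \ref{UniformThm} is divisible by every
$d\le(n-5)/16$. By Chebyshev's estimate, $k_n$ grows at least exponentially
in $n$.
\end{example}

\end{document}
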